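\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\Col}{\mathcal{C}}
\newcommand{\df}{\operatorname{def}}

\title{Wide-Sense Nonblocking Clos Networks:\\ A Simple Algorithm and a Logarithmic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A three-stage Clos network with $r\geq 2$ switches in each outer stage and $n$ ports per switch needs $2n-1$ middle switches to be nonblocking under arbitrary routing. Careful routing has been known since the 1960s to need fewer when $r=2$. Whether it helps for any $r\geq 3$ is a long-standing question. We show that it helps for every $r$, once $n$ is large enough, and that the largest possible saving is $\lfloor n\cdot 2^{-\Theta(r)}\rfloor$ switches. In particular, $2n-1$ middle switches become necessary at $r=\Theta(\log n)$.
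\end{abstract}

\section{Introduction}\label{sec:intro}

Routing in the three-stage network of Clos \cite{Clo53} is one of the oldest problems of switching theory: \emph{Calls begin and end over time, and each new call must be assigned a middle switch without disturbing the calls in progress.} The network $C(n,m,r)$ has $r$ input switches and $r$ output switches, with $n$ ports each, and every one of them has a single link to each of $m$ middle switches. If we view outer switches as vertices, calls as edges and middle switches as colors, the task is to edge-color a bipartite multigraph of maximum degree $n$ online, under insertions and deletions. If calls could be rerouted, $m=n$ would suffice by K\"onig's theorem \cite{Kon16}. Without rerouting, and for $r\geq 2$, \emph{every} routing algorithm succeeds if and only if $m\geq 2n-1$ \cite{Clo53}. The network is then \emph{strictly nonblocking}. It is \emph{wide-sense nonblocking} if \emph{some} routing algorithm always succeeds.

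The latter notion is due to Bene\v{s} \cite{Ben65}, whose book shows that $\lfloor 3n/2\rfloor$ middle switches suffice for $r=2$ (a result also credited to Moore). Whether any algorithm can beat $2n-1$ for some $r\geq 3$ has remained open; see \cite{DFGH01,Hwa04}. The known evidence is negative. The packing strategy that works for $r=2$ was studied in \cite{YW99,DFGH01}, and needs $2n-1$ middle switches for all $r\geq 3$. Chang, Guo, Hwang and Lin \cite{CGHL04} proved the same for four other standard strategies, and they describe the example of Bene\v{s} as the only one known before their own extension of it to asymmetric networks.\footnote{An earlier technical report of Ngo \cite{Ngo02} also announces wide-sense nonblocking Clos networks that are not strictly nonblocking. We have seen only the opening of its abstract, which does not give their parameters.} For arbitrary algorithms, Du, Fishburn, Gao and Hwang \cite{DFGH01} gave a lower bound of roughly $7n/4$. Tsai, Wang and Hwang \cite{TWH01} showed that $2n-1$ middle switches are necessary when $r$ is exponentially large in $n$.

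We answer the question affirmatively for every $r$, and we determine the possible saving up to the constant in its exponent. Our bounds allow the outer stages to have different sizes. Let $w(n,r_1,r_2)$ be the least $m$ for which the network with $r_1$ input switches and $r_2$ output switches is wide-sense nonblocking.

\begin{theorem}[See Theorems~\ref{thm:alg} and~\ref{thm:lower}]\label{thm:main}
For all $n\geq 1$ and $r_1,r_2\geq 2$, with $r=\min\{r_1,r_2\}$,
\[
4\left\lfloor n\cdot 9^{-r}\right\rfloor\;\leq\;(2n-1)-w(n,r_1,r_2)\;\leq\;3n\cdot 2^{-r/5000}.
\]
\end{theorem}

Thus, for every fixed $r$ and large $n$, a constant fraction of the middle switches can be removed. To our knowledge, these are the first networks $C(n,m,r)$ with $r\geq 3$ that are wide-sense but not strictly nonblocking. Moreover, $w(n,r_1,r_2)<2n-1$ when $r\leq\log_9 n$, while $w(n,r_1,r_2)=2n-1$ when $r>5000\log_2(3n)$. This lowers the threshold of \cite{TWH01} from exponential to logarithmic in $n$, which is the correct order.

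Our algorithm maintains a family of inequalities that no deletion can violate, and its analysis shows that the tight inequalities are highly structured. This style of argument goes back to the expander-based networks of Feldman, Friedman and Pippenger \cite{FFP88}; our contribution is a suitable family of inequalities for the Clos network. We have not optimized the constants $9$ and $5000$, and the exact value of $w(n,r,r)$ remains open already for $r=3$.

\section{Routing with fewer than \texorpdfstring{$2n-1$}{2n-1} middle switches}\label{sec:alg}

\paragraph{Problem statement.} A bipartite multigraph has $r_1$ \emph{left} vertices and $r_2$ \emph{right} vertices, and initially no edges. In each step an adversary either deletes an edge of its choice, or inserts an edge between a left and a right vertex that both have degree less than $n$. An inserted edge must immediately receive a color from a palette $\Col$ of size $m$, and it keeps this color until it is deleted. Edges sharing a vertex must have distinct colors. Then $w(n,r_1,r_2)$ is the least $m$ for which some deterministic algorithm can serve every sequence of steps. Throughout, $r=\min\{r_1,r_2\}\geq 2$, and $C(y)$ denotes the set of colors currently present at a vertex $y$.

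\paragraph{Our algorithm.} Assume that $n\geq 9^r$, and set
\[
t:=\lfloor n\cdot 9^{-r}\rfloor,\qquad m:=2n-1-4t,\qquad \theta_j:=9^{j-1}t\quad\text{for }2\leq j\leq r+1.
\]
Note that $\theta_{r+1}\leq n$.

An edge $uv$ cannot be colored when $u$ holds one part of the palette and $v$ holds the rest. We therefore track how close any group of vertices is to dividing the palette in this way. Given $A\subseteq\Col$, call the colors of $A$ \emph{good} for left vertices, and the colors of $\overline{A}:=\Col\setminus A$ \emph{good} for right vertices. An edge is good for an endpoint if its color is, and is \emph{bad} for that endpoint otherwise. Every edge is good for exactly one of its endpoints.

A \emph{test} is a pair $(W,A)$, where $A\subseteq\Col$ and $W$ is a set of at most $r+1$ vertices that contains both a left and a right vertex. The \emph{deficits} of a vertex $y\in W$ and of the test are
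\begin{align*}
\df(y)&:=n-\#\{\text{edges at $y$ that are good for $y$ and have their other end outside $W$}\},\\
D(W,A)&:=\sum_{y\in W}\df(y).
\end{align*}
All deficits are nonnegative integers. We will maintain the invariant
\begin{equation}\label{eq:inv}
D(W,A)\geq\theta_{|W|}\qquad\text{for every test }(W,A).
\end{equation}
A test is \emph{tight} if $|W|\leq r$ and $D(W,A)=\theta_{|W|}$. Algorithm~\ref{alg:main} avoids every color that would lower the deficit of a tight test.

\begin{center}
\begin{minipage}{0.95\textwidth}
\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]
\begin{algorithm}\label{alg:main}\ \\[0.2cm]
\emph{When an edge is inserted between a left vertex $u$ and a right vertex $v$:}
\begin{itemize}
\item Let $F:=\Col\setminus(C(u)\cup C(v))$ be the set of free colors.
\item For each tight test $(W,A)$ with $u\in W$ and $v\notin W$, forbid the colors of $A$.
\item For each tight test $(W,A)$ with $v\in W$ and $u\notin W$, forbid the colors of $\overline{A}$.
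\item Give the edge any color of $F$ that is not forbidden. If there is none, FAIL.
\end{itemize}
\end{algorithm}
\end{mdframed}
\end{minipage}
\end{center}

\begin{observation}\label{obs:inv}
Invariant \eqref{eq:inv} holds as long as Algorithm~\ref{alg:main} has not failed.
\end{observation}
\begin{proof}
The graph never has more than $rn$ edges, and each edge is counted at most once in $D(W,A)$. Hence a test with $|W|=r+1$ always has $D(W,A)\geq (r+1)n-rn\geq\theta_{r+1}$.

Now let $|W|\leq r$. Initially $D(W,A)=n|W|\geq\theta_{|W|}$, and deletions do not decrease $D(W,A)$. An insertion changes $D(W,A)$ only if exactly one endpoint lies in $W$ and the new color is good for that endpoint, in which case it decreases by one. The algorithm excludes this when the test is tight.
\end{proof}

\paragraph{Analysis overview.} It remains to show that some free color is not forbidden. A single tight test of deficit $\theta$ forbids at most $\theta$ free colors (Lemma~\ref{lem:inside}), but there may be very many tight tests. The main point is that a vertex \emph{outside} a tight test must be far from having $n$ good edges, as otherwise adding it to the test would violate \eqref{eq:inv} (Lemma~\ref{lem:outside}). We use this twice. First, it implies that all tight tests of a given size through a given vertex can be merged into one, so the numbers of forbidden colors form a geometric series (Lemma~\ref{lem:merge}). Second, applied to the largest tight test that separates $u$ from $v$, it provides more free colors than the sum of this series (Lemma~\ref{lem:nofail}). In all four lemmas we assume that \eqref{eq:inv} currently holds.

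\begin{lemma}\label{lem:inside}
Let $(W,A)$ be a test and let $y\in W$. Then:
\begin{itemize}
\item \textbf{(Few bad edges)} At most $\df(y)$ edges at $y$ are bad for $y$.
\item \textbf{(Few missing colors)} At most $D(W,A)$ colors are good for $y$ and absent from $C(y)$.
\end{itemize}
\end{lemma}
\begin{proof}
The vertex $y$ has at most $n$ edges, and at least $n-\df(y)$ of them are good for it. This gives the first claim. For the second, pick $y'\in W$ on the side opposite to $y$. At least $n-\df(y')$ colors are good for $y'$. As $m\leq 2n$, at most $n+\df(y')$ colors are good for $y$. At least $n-\df(y)$ of these lie in $C(y)$, which leaves at most $\df(y)+\df(y')\leq D(W,A)$.
\end{proof}

\begin{lemma}\label{lem:outside}
Let $(W,A)$ be a tight test of deficit $\theta$, and let $y\notin W$. Then at most $n-\frac72\theta$ edges at $y$ are good for $y$ with respect to $A$.
\end{lemma}
\begin{proof}
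Suppose that exactly $n-\delta$ edges at $y$ are good for $y$, and let $e$ be the number of edges between $y$ and $W$. Since $|W|\leq r$, the pair $(W\cup\{y\},A)$ is a test. Each of the $e$ edges is good for exactly one endpoint, and none of them is counted in this larger test. Therefore
\[
D(W\cup\{y\},A)=\theta+\delta+e.
\]
At most $\delta$ of the $e$ edges are bad for $y$. The others are bad for their endpoint in $W$, so by Lemma~\ref{lem:inside} there are at most $\theta$ of them. Thus $e\leq\theta+\delta$, and \eqref{eq:inv} yields $9\theta=\theta_{|W|+1}\leq 2\theta+2\delta$. Hence $\delta\geq\frac72\theta$.
\end{proof}

\begin{lemma}\label{lem:merge}
Fix a vertex $x$ and a size $j\in\{2,\dots,r\}$. At most $\theta_j$ colors outside $C(x)$ are good for $x$ in some tight test $(W,A)$ with $x\in W$ and $|W|=j$.
\end{lemma}
\begin{proof}
By symmetry, assume that $x$ is a left vertex. Let $(W,A)$ and $(W',A')$ be two such tests, and write $\theta=\theta_j$. By Lemma~\ref{lem:inside},
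\[
|A'\setminus A|\leq|A'\setminus C(x)|+|C(x)\setminus A|\leq 2\theta,
\]
and likewise $|A\setminus A'|\leq 2\theta$. Every $y\in W'$ has at least $n-\theta$ good edges with respect to $A'$. These have distinct colors, so at least $n-3\theta$ of them are also good for $y$ with respect to $A$. Lemma~\ref{lem:outside} now forces $y\in W$. Thus $W'=W$.

For fixed $W$, the deficit $D(W,A)$ is an affine function of the indicator vector of $A$. Consequently,
\[
D(W,A\cup A')+D(W,A\cap A')=D(W,A)+D(W,A')=2\theta.
\]
Both terms on the left are at least $\theta$ by \eqref{eq:inv}, so $(W,A\cup A')$ is tight. Repeating this argument, if any test as in the statement exists, then $(W,A^*)$ is tight, where $A^*$ is the union of the color sets of all these tests. By Lemma~\ref{lem:inside}, $|A^*\setminus C(x)|\leq\theta$.
\end{proof}

We can now compare the number of forbidden colors with the number of free ones.

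\begin{lemma}\label{lem:nofail}
Algorithm~\ref{alg:main} does not fail on the next insertion.
\end{lemma}
\begin{proof}
Suppose that it fails on an edge $uv$, so every color of $F$ is forbidden. Say that a test \emph{separates} $u$ and $v$ if its vertex set contains exactly one of them.

Assume first that no tight test separates $u$ and $v$. Then no color is forbidden, so $F=\emptyset$ and $C(u)\cup C(v)=\Col$. Both vertices have degree at most $n-1$, so the number $e$ of edges between them satisfies
\[
e\leq|C(u)\cap C(v)|\leq 2(n-1)-m=4t-1.
\]
In the test $(\{u,v\},C(u))$ we have $\df(u)=n-|C(u)|+e$ and $\df(v)=n-(m-|C(u)|)$. Its deficit is therefore $2n-m+e\leq 8t<\theta_2$, contradicting \eqref{eq:inv}.

Otherwise, let $(W,A)$ be a tight test that separates $u$ and $v$ and has $|W|$ as large as possible, and let $\theta=\theta_{|W|}$. By symmetry, assume that $u\in W$ and $v\notin W$. Lemma~\ref{lem:merge}, applied to $u$ and to $v$ for each size up to $|W|$, gives
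\[
|F|\leq 2\sum_{j=2}^{|W|}\theta_j<\frac94\,\theta.
\]
Let $y$ be a right vertex of $W$. Then $|\overline{A}|\geq n-\df(y)$, and $|\overline{A}\cap C(u)|\leq\df(u)$ by Lemma~\ref{lem:inside}. Hence $|\overline{A}\setminus C(u)|\geq n-\theta$. Every color of $\overline{A}\setminus C(u)$ lies in $F$ or in $C(v)$, so the number of edges at $v$ that are good for $v$ is
\[
|\overline{A}\cap C(v)|\geq n-\theta-|F|>n-\frac{13}{4}\,\theta.
\]
This contradicts Lemma~\ref{lem:outside}.
\end{proof}

The first inequality of Theorem~\ref{thm:main} follows.

\begin{theorem}\label{thm:alg}
For all $n\geq 1$, we have $w(n,r_1,r_2)\leq 2n-1-4\lfloor n\cdot 9^{-r}\rfloor$.
\end{theorem}
\begin{proof}
If $n<9^r$, the claimed bound is $2n-1$, which holds because a new edge is adjacent to at most $2n-2$ others. If $n\geq 9^r$, then by Observation~\ref{obs:inv}, Lemma~\ref{lem:nofail} and induction on time, Algorithm~\ref{alg:main} never fails.
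\end{proof}

\begin{remark}
Although there are exponentially many tests, we show in Appendix~\ref{sec:impl} that for $r_1=r_2$ the algorithm can be run in time polynomial in $n$ per insertion.
\end{remark}

\section{The saving is exponentially small in \texorpdfstring{$r$}{r}}\label{sec:lower}

\paragraph{Setup.} Fix an algorithm that never fails and uses $m\leq 2n-2$ colors. Pad its palette with unused colors to size $2n-2$, and split it once and for all into sets $A$ and $\overline{A}$ of size $n-1$. Good and bad edges are defined with respect to this fixed $A$, as in Section~\ref{sec:alg}. Our adversary aims to give one left vertex and one right vertex almost $n-1$ good edges each.

\paragraph{Construction overview.} Suppose that two vertices on opposite sides each miss $s$ of their good colors. If we join them by $\Theta(s)$ edges, one of them gains $\Theta(s)$ good colors. This suggests a recursion of depth $O(\log n)$. However, the good edges of a vertex take up capacity at its neighbors, so a direct recursion keeps consuming new vertices. To use only $O(1)$ vertices per level, we must reuse partly occupied vertices as helpers. This requires that the adversary, and not the algorithm, decides which vertex gains. Lemma~\ref{lem:transfer} provides this control: an advantage at one vertex can be passed to a chosen vertex on the other side, losing a constant factor. Lemma~\ref{lem:build} then carries out the recursion.

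\begin{lemma}\label{lem:transfer}
Let $0\leq s\leq n-1$, $d\geq 0$ and $q\geq 1$ be integers, and put $k:=q+d-1$. Let $x$ (the receiver) be a vertex, and let $y$ (the donor) and $z$ (the helper) be distinct vertices on the other side. Suppose that
\begin{itemize}
\item $\deg(x)\leq n-1-s+d$ and $\deg(z)\leq d$, and
\item $y$ has a set $E$ of $n-1-s+2k$ edges that are good for $y$, and at most $d$ other edges.
\end{itemize}
Then the adversary can reach a state with exactly $q$ new edges, each of which joins $x$ to $y$ or $z$ and is good for $x$. It deletes no previously present edge outside $E$.
\end{lemma}
\begin{proof}
Only $n-1$ colors are good for $y$, so $2k\leq s$. Insert $k+q-1$ edges between $x$ and $z$. This is allowed, since afterwards $\deg(x)\leq n-1-s+2k<n$ and $\deg(z)\leq 2k<n$. If at least $q$ of these edges are good for $x$, keep $q$ such edges, delete the other new ones, and stop.

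Otherwise, at least $k$ of them are bad for $x$. Keep exactly $k$ such edges and delete the other new ones. Let $Y$ be the set of their colors, all of which are good for $y$. Next, delete exactly $k$ edges of $E$, including all those with a color in $Y$. This is possible because $|E|\geq k$ and $|Y|=k$. The set $Y$ and the remaining edges of $E$ account for $n-1-s+2k$ distinct colors that are good for $y$. So at most $s-2k$ colors that are good for $y$ lie outside $C(x)\cup C(y)$.

Now both $x$ and $y$ have degree at most $n-1-s+d+k$. Insert $s-2k+q$ edges between them. This is allowed, since both degrees end up at most $n-1+d+q-k=n$. At most $s-2k$ of these edges are good for $y$, so at least $q$ are good for $x$. Keep $q$ of the latter, and delete all other edges inserted during this proof.
\end{proof}

\paragraph{Levels and pools.} Define $s_0:=n-1$ and, for $j\geq 0$,
\[
d_j:=\lfloor s_j/21\rfloor,\qquad s_{j+1}:=\max\{s_j-d_j-1,\,0\},\qquad q_j:=s_j-s_{j+1}.
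\]
Then $s_{j+1}\leq\frac{20}{21}s_j$, and the sequence $(d_j)$ is nonincreasing. We have $q_j=d_j+1$ if $s_j>0$, and $q_j=0$ otherwise. Moreover,
\begin{equation}\label{eq:shift}
d_{j+36}+q_{j+36}\leq d_j\qquad\text{for all }j\geq 0.
\end{equation}
Indeed, this is trivial if $s_{j+36}=0$. Otherwise $s_{j+21}\leq s_j-21$, and $s_{j+36}\leq s_{j+21}/2$ because $(20/21)^{15}<1/2$. So the left side of \eqref{eq:shift} is the integer $2d_{j+36}+1\leq(2s_{j+36}+21)/21\leq s_j/21$.

A \emph{pool} of length $J$ is a sequence of disjoint \emph{groups} $P_0,\dots,P_{J-1}$, each consisting of three left and three right vertices, such that every vertex of $P_j$ currently has degree at most $d_j$. Pools have the following two properties.
\begin{itemize}
\item \textbf{(Removal)} Removing one group and renumbering the later ones leaves a pool, as $(d_j)$ is nonincreasing.
\item \textbf{(Reuse)} If, for every $j$, the degree of each vertex of $P_j$ grows by at most $q_j$, then dropping the first $36$ groups and renumbering leaves a pool, by \eqref{eq:shift}.
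\end{itemize}

\begin{lemma}\label{lem:build}
Let $\ell\geq 0$. Suppose that the current state has a pool $P_0,P_1,\dots$ of length at least $109\ell$, and let $x$ be a vertex outside the pool with $\deg(x)\leq d_\ell$. Without deleting any currently present edge, the adversary can reach a state whose new edges are exactly $q_j$ edges between $x$ and $P_j$ for each $j<\ell$, all good for $x$. In total, these are $n-1-s_\ell$ edges.
\end{lemma}
\begin{proof}
We use induction on $\ell$. For $\ell=0$ there is nothing to do. Assume the statement for $\ell$, and consider a pool of length at least $109(\ell+1)$ and a vertex $x$ outside it with $\deg(x)\leq d_{\ell+1}\leq d_\ell$. Write $s=s_\ell$ and $d=d_\ell$. If $s=0$, then $q_\ell=0$ and the statement for $\ell$ suffices. So let $s>0$, in which case $q_\ell=d+1$. By symmetry, assume that $x$ is a left vertex. Name two left vertices of $P_\ell$ as $u,z'$, and its three right vertices as $v,v',z$.

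\emph{Step 1: four recursive calls.} Remove $P_\ell$ from the pool. The remaining pool has length at least $109\ell+3\cdot 36$, and it still begins with $P_0,\dots,P_{\ell-1}$. Apply the induction hypothesis to $x,u,v,v'$, in this order. Between consecutive calls, drop the first $36$ groups of the current pool. By the reuse property, each call has a pool of length at least $109\ell$. Each of the four vertices lies outside these pools, so it still has degree at most $d$ when its call begins.

Afterwards, each of $x,u,v,v'$ has a \emph{bundle} of $n-1-s$ new good edges, whose other ends lie outside $P_\ell\cup\{x\}$, and at most $d$ other edges. The vertices $z$ and $z'$ have degree at most $d$. Since $x$ came first, its bundle has exactly $q_j$ edges to the original group $P_j$ for each $j<\ell$.

\emph{Step 2: an advantage on the right side.} We give one vertex $y\in\{v,v'\}$ exactly $4d$ further edges, all good for $y$, while keeping its bundle. Insert $20d$ edges between $u$ and $v$, which is allowed because $21d\leq s$. At least $10d$ of them are good for the same endpoint.
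\begin{itemize}
\item If at least $10d$ are good for $v$, keep $4d$ of those, delete the rest of the $20d$ edges, and set $y:=v$.
\item Otherwise, keep exactly $10d$ that are good for $u$, and delete the rest of the $20d$ edges. Apply Lemma~\ref{lem:transfer} with receiver $v'$, donor $u$, helper $z'$ and $q=4d+1$, so that $k=5d$. Here $E$ consists of the bundle of $u$ and the $10d$ kept edges. This gives $v'$ another $4d+1$ good edges, and leaves the bundles of $v'$ and $x$ intact. Delete one of the $4d+1$ edges, and set $y:=v'$.
\end{itemize}
No edge at $x$ or $z$ is inserted or deleted in this step.

\emph{Step 3: passing the advantage to $x$.} Apply Lemma~\ref{lem:transfer} with receiver $x$, donor $y$, helper $z$ and $q=d+1$, so that $k=2d$. Here $E$ consists of the bundle of $y$ and its $4d$ edges from Step~2, none of which is incident to $x$. This gives $x$ another $d+1=q_\ell$ good edges, all ending in $P_\ell$.

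Finally, delete every edge inserted in Steps 1--3, except for the bundle of $x$ and these $q_\ell$ edges. Both sets $E$ consisted of edges inserted during these steps, so no originally present edge has been deleted.
\end{proof}

Applying this lemma once on each side proves the second inequality of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
For all $n\geq 1$, we have $w(n,r_1,r_2)\geq 2n-1-3n\cdot 2^{-r/5000}$. In particular, $w(n,r_1,r_2)=2n-1$ whenever $r>5000\log_2(3n)$.
\end{theorem}
\begin{proof}
For $r<435$ we have $3\cdot 2^{-r/5000}>2$, and the bound is trivial. Let $r\geq 435$, and consider an algorithm that never fails with $m$ colors. We may assume that $m\leq 2n-2$, as in the setup above. Put
\[
\ell:=\left\lfloor\frac{r-109}{327}\right\rfloor\geq\frac{r-435}{327}.
\]
Since $r\geq 3(109\ell+36)+1$, the empty graph contains a pool of length $109\ell+36$, together with a left vertex $x$ and a right vertex $x'$ outside it. Apply Lemma~\ref{lem:build} to $x$, drop the first $36$ groups, and apply it to $x'$. Now $x$ has exactly $n-1-s_\ell$ edges, all with colors in $A$, and $x'$ has exactly $n-1-s_\ell$ edges, all with colors in $\overline{A}$. The adversary may insert the edge $xx'$, which needs yet another color. Hence $m\geq 2n-1-2s_\ell$.

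As $\log_2(21/20)>0.07>327/5000$, we conclude that
\[
(2n-1)-m\leq 2s_\ell\leq 2n\left(\frac{20}{21}\right)^{\ell}\leq 2n\cdot 2^{-(r-435)/5000}\leq 3n\cdot 2^{-r/5000}.
\]
For $r>5000\log_2(3n)$ the last quantity is less than one, which gives the second claim.
\end{proof}

\appendix
\section*{APPENDIX}
\section{Efficient implementation of our algorithm}\label{sec:impl}

We show that the forbidden colors can be found without enumerating the subsets of the palette.

\begin{lemma}
If $r_1=r_2=r$ and $n\geq 9^r$, then Algorithm~\ref{alg:main} can be implemented in time polynomial in $n$ per insertion.
\end{lemma}
\begin{proof}
Fix a set $W$ of at most $r$ vertices that meets both sides. For a color $c$, let $a_c$ be the number of edges of color $c$ whose left end is in $W$ and whose right end is not. Let $b_c$ be the number whose right end is in $W$ and whose left end is not. Then
\[
D(W,A)=n|W|-\sum_{c\in A}a_c-\sum_{c\notin A}b_c,
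\qquad\text{so}\qquad
\min_{A\subseteq\Col}D(W,A)=n|W|-\sum_{c\in\Col}\max\{a_c,b_c\}.
\]
By \eqref{eq:inv}, the set $W$ belongs to a tight test if and only if this minimum equals $\theta_{|W|}$, and then its tight tests are exactly the minimizers. In that case they forbid precisely the colors with $a_c\geq b_c$ if $u\in W$ and $v\notin W$, and precisely the colors with $b_c\geq a_c$ if $v\in W$ and $u\notin W$. All of this takes one pass over the at most $rn$ edges and one pass over the palette. There are at most $4^r\leq n$ sets $W$ to examine.
\end{proof}

\end{document}
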